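\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\ucal}{\mathcal{U}}
\newcommand{\wcal}{\mathcal{W}}
\newcommand{\leftmod}{\textrm{--mod}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Classifying Rational $G$-Spectra for Finite $G$ in Two Steps}
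\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be a finite group. Barnes proved that a zig-zag of symmetric
monoidal Quillen equivalences connects rational $G$-spectra to chain complexes
of rational representations of the Weyl groups of the subgroups of $G$.
We give a short proof in which the zig-zag has two steps, both strong monoidal.
The category in the middle is the comma category of one explicit functor,
singular chains on geometric fixed points. The proof uses neither Morita theory
nor any earlier comparison of spectra with chain complexes.
The comparisons of algebras and of modules follow.
\end{abstract}

\section{Introduction}

Equivariant cohomology theories with values in rational vector spaces are
represented by rational $G$-spectra, and products on these theories come from the
smash product. One would therefore like an algebraic description of rational
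$G$-spectra that includes the smash product. When $G$ is finite the answer is
\[
\acal=\prod_{(H)\leqslant G}\ch(\qq W_GH\leftmod),
\]
with one factor for each conjugacy class of subgroups, where $W_GH=N_GH/H$ is the
Weyl group. Barnes \cite{barnes} showed that the model category of rational
$G$-spectra is joined to $\acal$ by symmetric monoidal Quillen equivalences.
We prove this theorem using two Quillen equivalences, each of which just
forgets part of the structure of an object.

Both come from a lax symmetric monoidal functor $\Theta$ from $G$-spectra to
$\acal$, given by a one-line formula. If $R$ is a ring spectrum then $\Theta R$
is a collection of differential graded algebras with Weyl group actions, and
rational $R$-modules are Quillen equivalent to $\Theta R$-modules. So the
algebra that corresponds to $R$ can be written down without any fibrant or
cofibrant replacement.

The history of the result is as follows. The homotopy category was described by
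Greenlees and May \cite[Appendix A]{gm}, and Schwede and Shipley
\cite[Example 5.1.2]{ssmorita} gave Quillen equivalences that ignore the
products. After the monoidal theorem of \cite{barnes}, a simpler proof was found
by K\k{e}dziorek \cite{ked}; see also the survey \cite{bk}. Wimmer \cite{wim19}
showed that geometric fixed points give a symmetric monoidal equivalence of
$\infty$-categories from rational $G$-spectra to rational spectra with Weyl group
actions, and Balderrama, Davies and Linskens \cite{bdl} have made this
equivalence compatible with norms and change of group. To reach chain complexes
with their tensor product, all of these arguments need a monoidal comparison
between non-equivariant spectra and chain complexes, such as that of
Shipley \cite{shi}. Ours does not: for the trivial group it proves one.

Our ingredients have precedents. The calculation in section \ref{sec:top} is a
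form of the classical one of Araki \cite{araki} and Greenlees--May, which we
include with its proof. Chains on geometric fixed points were used by Wimmer
\cite{wim17} for global spectra. Forming a monoidal chain functor as a colimit of
shifted chain complexes goes back to Shipley's functor $D$, to Strickland
\cite{str}, and to unpublished work of Schwede and Strickland reported in
\cite{wim19}. The comma category of a lax monoidal functor is the familiar Artin
gluing. For a right Quillen functor, Bacard \cite{bac} studied model structures
on it whose weak equivalences are detected by one projection, including monoidal
ones. Our contribution is to see that such a model structure can be built
directly for $\Theta$, with no adjoint available, and that it replaces the whole
of the earlier zig-zags. The theorem and its corollaries are stated in section
\ref{sec:main}.

\section{Outline of the proof}

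We first recall the two model-categorical proofs. Barnes splits rational
$G$-spectra as a product of localised model categories and presents each factor
as modules over a commutative ring spectrum. Morita theory turns this into
modules over a spectral category, and Shipley's three adjunctions turn that into
modules over a differential graded category. The latter is shown to be
monoidally formal, and Morita theory is applied again. K\k{e}dziorek starts from
the same splitting. She restricts each factor to a normaliser, takes fixed
points to reach spectra with a Weyl group action, and then applies Shipley's
theorem. These zig-zags are long because each step must be a Quillen functor.
The $\infty$-categorical arguments escape this constraint, but one then needs a
rectification theory, as in \cite{ns}, to return to Quillen equivalences.

We also drop the constraint at first. Let $V=\cc[G]$ and let $d$ be the real
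dimension of $V^H$. For an orthogonal $G$-spectrum $X$ we set
\[
\Theta(X)_H=\colim_n\ \widetilde C_{*+nd}\big(X(V^n)^H;\qq\big)_{\Sigma_n}.
\]
Dividing by the symmetric groups makes $\Theta$ lax symmetric monoidal. It does
not change the homology, because $\Sigma_n$ acts through the connected group
$U(n)$. Hence the homology of $\Theta X$ consists of the rational geometric fixed
point groups of $X$.

Now let $\ccal$ be the category of triples $(X,A,\alpha)$, where $X$ is a
$G$-spectrum, $A$ is in $\acal$ and $\alpha\colon A\to\Theta X$. Colimits and
tensor products in $\ccal$ are formed in $X$ and $A$ separately, so the two
projections are strict symmetric monoidal left adjoints. We give $\ccal$ a model
structure in which a map is a weak equivalence when it is one on $A$, and a
triple is cofibrant when $X$ is cofibrant and $\alpha$ is a quasi-isomorphism.
It is then immediate that both projections are Quillen equivalences.

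To construct the model structure we must be able to kill a homology class of $A$
by attaching a cofibrant cell. This needs, for each $H$, a spectrum that
corepresents geometric $H$-fixed points and is sent by $\Theta$ to
$\qq W_GH$. An idempotent summand of $G/H_+$ does this.

The difference from the earlier proofs is thus that we never split a model
category, change the group or rectify a multiplication. Apart from the standard
model structures on $G$-spectra, the topological input is the Wirthm\"uller
isomorphism, the definition of geometric fixed points by isotropy separation, the
description of $\pi_0^G\sph$ as the Burnside ring and the rational Hurewicz
theorem.

\section{Organisation}

Section \ref{sec:alg} fixes notation for $\acal$. Section \ref{sec:top}
introduces the category $\scal$ of rational orthogonal $G$-spectra and constructs
the cells. We define $\Theta$ in section \ref{sec:chains} and the model category
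$\ccal$ in section \ref{sec:comp}. The resulting adjunctions are shown below,
with left adjoints uppermost.
\[
G\mcal_\qq
\ \underset{\nn^{\#}}{\overset{\nn}{\leftrightarrows}}\ \scal
\ \underset{r_\scal}{\overset{\ell_\scal}{\leftrightarrows}}\ \ccal
\ \underset{r_\acal}{\overset{\ell_\acal}{\rightleftarrows}}\ \acal
\]
The first is the Mandell--May change of model, which we include because
\cite{barnes} is written in terms of EKMM $S$-modules. It composes with the
second, so it does not lengthen the zig-zag.

\begin{center}
\begin{tabular}{|c|l|l|}
\hline
Name & Objects & Weak equivalences\\
\hline\hline
$G\mcal_\qq$ & equivariant EKMM $S$-modules & rational equivalences\\
$\scal$ & orthogonal $G$-spectra & rational equivalences\\
$\ccal$ & triples $(X,A,A\to\Theta X)$ & quasi-isomorphisms on $A$\\
$\acal$ & families of chain complexes & quasi-isomorphisms\\
\hline
\end{tabular}
\end{center}

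We follow \cite{hov} for model categories. In particular a Quillen equivalence is
\textbf{strong symmetric monoidal} if its left adjoint is strong symmetric
monoidal and sends a cofibrant replacement of the unit to a weak equivalence.
Spaces are compactly generated and weak Hausdorff.

\section{The Algebraic Category}\label{sec:alg}

Choose one subgroup $H$ from each conjugacy class and write $A_H$ for the
corresponding component of $A\in\acal$. The category $\acal$ is closed symmetric
monoidal under the componentwise tensor product over $\qq$, with diagonal
actions. We denote the unit by $\qq$.

We use the projective model structure \cite[Section 2.3]{hov}, whose weak
equivalences are the quasi-isomorphisms and whose fibrations are the surjections.
By Maschke's theorem every module is projective and every complex is the sum of
its homology and a contractible complex. So every object is cofibrant and the
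cofibrations are the injections. Tensoring with any object is exact and preserves
quasi-isomorphisms, so the pushout product, unit and monoid axioms hold.

Let $S^n_H\in\acal$ be $\qq W_GH$ placed in degree $n$ of the factor $H$, and let
$D^{n+1}_H\supset S^n_H$ be its cone. A map $S^n_H\to A$ is the same as an
$n$-cycle of $A_H$, and a map $D^{n+1}_H\to A$ is the same as an element of $A_H$
of degree $n+1$. A commutative square in $\acal$ is a homotopy pushout when its
total complex is acyclic, that is, when it induces a quasi-isomorphism between
the mapping cones of either pair of parallel sides.

\section{Rational $G$-Spectra and Geometric Fixed Points}\label{sec:top}

We work with the orthogonal $G$-spectra of \cite{mm}. Such a spectrum $X$ has a
based $G$-space $X(U)$ for each orthogonal representation $U$, depending
continuously on isometries. We write
\[
\sigma\colon X(U)\wedge S^{U'}\to X(U\oplus U'),\qquad
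\mu\colon X(U)\wedge Y(U')\to (X\wedge Y)(U\oplus U')
\]
for the structure maps and for the universal maps into the smash product.

We recall the following from \cite[Chapter III]{mm}. There are stable and
positive stable model structures, whose weak equivalences are the
$\pi_*$-isomorphisms. Both are cofibrantly generated, proper, stable and
symmetric monoidal. Positive cofibrations are stable cofibrations, and these are
$h$-cofibrations (they have the homotopy extension property), hence levelwise
closed inclusions. A fibration $X\to Y$ of either structure gives Serre
fibrations $X(U)^H\to Y(U)^H$ whenever $U^G\neq0$. Smashing with a cofibrant
spectrum preserves $\pi_*$-isomorphisms.

A \textbf{rational equivalence} is a map inducing isomorphisms on
$\pi_*^H(-)\otimes\qq$ for all $H$. Bousfield localisation of either model
structure gives a cofibrantly generated symmetric monoidal model category, with
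the same cofibrations and with the rational equivalences as weak equivalences;
see \cite[Section IV.6]{mm}, \cite[Theorem 4.1.1]{hir} and
\cite[Sections 3 and 5]{split}. Its fibrations are in particular fibrations of the
original structure. We let $\scal$ be either of these two model categories, as
the proofs are the same for both, and write $\scal_+$ when we need the positive
one. The triangulated category $\ho\scal$ is generated by the orbits, and its
morphism groups satisfy $[\Sigma^nG/H_+,X]=\pi_n^H(X)\otimes\qq$.
The model category $G\mcal_\qq$ is obtained in the same way from the category
$G\mcal$ of equivariant EKMM $S$-modules.

\begin{lemma}\label{lem:ekmm}
The Mandell--May functor $\nn\colon\scal_+\to G\mcal_\qq$ is the left adjoint of
a strong symmetric monoidal Quillen equivalence.
\end{lemma}
\begin{proof}
Before rationalisation this is proved in \cite[Chapter IV]{mm}. There the right
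adjoint $\nn^\#$ preserves homotopy groups, and $X\to\nn^\#\nn X$ is a
$\pi_*$-isomorphism for cofibrant $X$. A cofibration is a rational equivalence
exactly when its cofibre is rationally trivial, so $\nn$ remains left Quillen.
For cofibrant $X$, a map $\nn X\to Y$ is a rational equivalence exactly when its
adjoint $X\to\nn^\#\nn X\to\nn^\#Y$ is.
\end{proof}

Let $V=\cc[G]$. For a subgroup $H$, the space $V^H$ is a non-zero complex vector
space. So its real dimension $d=d_H$ is even and positive, and it has an
orientation which is preserved by $W_GH$. The spaces $X(V^n)^H$ form a sequential
spectrum with structure maps
$\sigma\colon X(V^n)^H\wedge S^{V^H}\to X(V^{n+1})^H$.

\begin{definition}
The \textbf{rational geometric fixed point groups} of $X$ are the
$\qq W_GH$-modules
\[
\phi^H_kX=\colim_n\ \pi_{k+nd}\big(X(V^n)^H\big)\otimes\qq .
\]
\end{definition}

Up to isomorphism they depend only on the conjugacy class of $H$. We use the
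following three standard facts.
\begin{enumerate}
\item[(A)] (Serre) The Hurewicz map from the rational homotopy groups of a
sequential spectrum to its rational homology is an isomorphism. In particular,
for a finite $G$-set $T$, the module $\phi_*^H\Sigma^\infty T_+$ is $\qq[T^H]$ in
degree zero.
\item[(B)] Let $E\pcal$ be an $H$-CW complex with no $H$-fixed points and with
contractible $K$-fixed points for all proper subgroups $K<H$. Let
$\widetilde E\pcal$ be the cofibre of $E\pcal_+\to S^0$. There is a natural
isomorphism $\phi_*^HX\cong\pi_*^H(X\wedge\widetilde E\pcal)\otimes\qq$, under
which $S^0\to\widetilde E\pcal$ induces the map
$\pi_*^H(X)\otimes\qq\to\phi_*^HX$ given by restricting to fixed points
\cite[Proposition 3.3.8]{sch}.
\item[(C)] (Segal, tom Dieck) Sending the class of $f\colon S^U\to S^U$ to the
degrees of the maps $f^H$ gives a ring isomorphism
$\pi_0^G(\sph)\otimes\qq\cong\prod_{(H)}\qq$ \cite[Section V.2]{lms}.
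\end{enumerate}

\begin{lemma}\label{lem:detect}
Each $\phi_*^H$ is a homology theory on $\ho\scal$. If $\phi_*^KX=0$ for all
proper subgroups $K<H$, then $\pi_*^H(X)\otimes\qq\to\phi_*^HX$ is an isomorphism.
A map is a rational equivalence if and only if it induces isomorphisms on
$\phi_*^H$ for all $H$.
\end{lemma}
\begin{proof}
Let $Z$ be a based $H$-CW complex, and suppose that $\pi_*^K(X)\otimes\qq=0$
whenever $Z$ has a cell of type $H/K$ other than the basepoint. Then
$\pi_*^H(X\wedge Z)\otimes\qq=0$, by induction over the cells and the
Wirthm\"uller isomorphism $\pi_*^H(X\wedge H/K_+)\cong\pi_*^KX$.

By (B), $\phi_*^H$ preserves sums and has long exact sequences for mapping cones.
Taking $Z=\widetilde E\pcal$ shows that it vanishes on rationally trivial
spectra, which proves the first statement. For the second, induction on $|H|$
gives $\pi_*^K(X)\otimes\qq=0$ for all $K<H$. Now take $Z=E\pcal_+$ and use (B).
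The third statement follows by applying the first two to the mapping cone.
\end{proof}

Let $e_H\in\pi_0^G(\sph)\otimes\qq$ be the idempotent corresponding under (C) to
the factor $(H)$. It acts naturally on each object $X$ of $\ho\scal$ and splits
off a summand $e_HX$. Since $(S^U\wedge X(V^n))^K=S^{U^K}\wedge X(V^n)^K$, a map
$f\colon S^U\to S^U$ acts on $\phi_*^KX$ as multiplication by the degree of
$f^K$. Hence $\phi_*^K(e_HX)$ is $\phi_*^KX$ if $K$ is conjugate to $H$ and is
zero otherwise.

\begin{proposition}\label{prop:cells}
For each subgroup $H$ and integer $n$ there is a cofibrant spectrum $P=P_{H,n}$
and a class $\gamma\in\phi_n^HP$ with the following properties.
\begin{enumerate}
\item[(i)] The $\qq W_GH$-module $\phi_*^HP$ is free on $\gamma$, and
$\phi_*^KP=0$ if $K$ is not conjugate to $H$.
\item[(ii)] For every $X$, the map $[P,X]\to\phi_n^HX$, $t\mapsto t_*\gamma$, is
a bijection.
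\end{enumerate}
\end{proposition}
\begin{proof}
Let $P$ be a cofibrant model of $e_H\Sigma^nG/H_+$, and let $\gamma$ be the
suspension of the identity coset in $(G/H)^H=W_GH$. Then (i) follows from (A).
The map in (ii) is the composite
\[
[P,X]\cong[\Sigma^nG/H_+,e_HX]=\pi_n^H(e_HX)\otimes\qq
\longrightarrow\phi_n^H(e_HX)=\phi_n^HX .
\]
No proper subgroup of $H$ is conjugate to $H$, so the arrow is an isomorphism by
Lemma \ref{lem:detect}.
\end{proof}

\section{From Spectra to Chain Complexes}\label{sec:chains}

For a based space $Z$, let $\widetilde C(Z)$ be the normalised rational singular
chains modulo the basepoint. The shuffle map gives a natural cross product
$\widetilde C(Z)\otimes\widetilde C(Z')\to\widetilde C(Z\wedge Z')$, which is
associative, unital and graded commutative. For each $H$, choose a cycle
$z=z_H\in\widetilde C_d(S^{V^H})$ representing the fundamental class. By
averaging we may take it to be $W_GH$-invariant.

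\begin{definition}
For a spectrum $X$, define $\Theta X\in\acal$ by
\[
\Theta(X)_H=\colim_n\ \widetilde C_{*+nd}\big(X(V^n)^H\big)_{\Sigma_n}.
\]
Here $\Sigma_n$ permutes the summands of $V^n$, the subscript denotes
coinvariants, and the maps in the sequential colimit are induced by
$c\mapsto\sigma_*(c\times z)$.
\end{definition}

Thus $\Theta(X)_H$ is spanned by classes $[c]$ of chains $c$ in the spaces
$X(V^n)^H$, with the relations $[\tau_*c]=[c]$ for $\tau\in\Sigma_n$ and
$[\sigma_*(c\times z)]=[c]$. As $d$ is even, the shifts introduce no signs. Note
that $\Theta(*)=0$.

\begin{proposition}\label{prop:homology}
There is a natural isomorphism of $\qq W_GH$-modules
$\h_*\Theta(X)_H\cong\phi_*^HX$. Hence $f$ is a rational equivalence if and only
if $\Theta f$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
The action of $\Sigma_n$ on $V^n=V\otimes_\cc\cc^n$ extends to an action of
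$U(n)$ by $G$-equivariant isometries. This group is connected, so $\Sigma_n$ acts
trivially on the homology of $X(V^n)^H$. Rational coinvariants and sequential
colimits are exact, so
\[
\h_k\Theta(X)_H=\colim_n\ \widetilde{\h}_{k+nd}\big(X(V^n)^H;\qq\big).
\]
Now apply (A) and Lemma \ref{lem:detect}.
\end{proof}

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item[(i)] The functor $\Theta$ preserves colimits of transfinite sequences of
$h$-cofibrations.
\item[(ii)] If $f\colon X\to Y$ is an $h$-cofibration, then the map from the cone
of $\Theta f$ to $\Theta(Y/X)$ is a quasi-isomorphism.
\item[(iii)] If $f\colon X\to Y$ is a fibration with fibre $F$, then $\Theta f$
is surjective and $\Theta F\to\ker\Theta f$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
A simplex in the colimit of a sequence of closed inclusions lies in some term, by
compactness. This gives (i).

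Next let $f$ be a fibration. Every element of $\Theta(Y)_H$ is represented by a
chain $\sigma_*(c\times z)$. As $Y(V^n)^H\wedge S^{V^H}$ is path connected, the
simplices of this chain lie in the path component of the basepoint of
$Y(V^{n+1})^H$. They therefore lift along the Serre fibration
$X(V^{n+1})^H\to Y(V^{n+1})^H$. So $\Theta f$ is surjective.

The square defining the cofibre in (ii) is a homotopy pushout of the stable model
structure. So is the square defining the fibre in (iii), since in a stable model
category homotopy pullbacks are homotopy pushouts. It remains to see that
$\Theta$ preserves homotopy pushouts. By Proposition \ref{prop:homology} it is
enough to consider a pushout of cofibrations between cofibrant spectra.
Evaluating at $V^n$ and taking $H$-fixed points gives a pushout of cofibrations
of well-pointed spaces. By excision $\widetilde C$ takes this to a homotopy
pushout, and coinvariants and sequential colimits are exact.
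\end{proof}

\begin{proposition}\label{prop:kunneth}
The functor $\Theta$ is lax symmetric monoidal. The unit $\qq\to\Theta\sph$ is a
quasi-isomorphism, and so is $\Theta X\otimes\Theta Y\to\Theta(X\wedge Y)$
whenever $X$ or $Y$ is cofibrant.
\end{proposition}
\begin{proof}
The unit is the class of the non-base point of $\sph(0)=S^0$. For chains $c$ in
$X(V^n)^H$ and $c'$ in $Y(V^m)^H$ we define the product by
\[
[c]\otimes[c']\longmapsto[\mu_*(c\times c')].
\]
This respects the actions of $\Sigma_n$ and $\Sigma_m$. Replacing $c'$ by
$\sigma_*(c'\times z)$ changes $\mu_*(c\times c')$ into
$\sigma_*(\mu_*(c\times c')\times z)$. Replacing $c$ by $\sigma_*(c\times z)$
gives the same chain up to a permutation in $\Sigma_{n+m+1}$, with no sign because
$z$ has even degree. So the product is well defined. It is associative and unital
because $\mu$ and $\times$ are. The two ways round the symmetry diagram differ by
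a block permutation in $\Sigma_{n+m}$, so they agree in the coinvariants.

For the remaining claims we use the stable cofibrations, which include the
positive ones. If $T$ is a finite $G$-set, the term $n=0$ gives a map
$\qq[T^H]\to\Theta(\Sigma^\infty T_+)_H$. It is a quasi-isomorphism by (A), and
the case where $T$ is a point is the claim about the unit.

Since smashing with a cofibrant spectrum preserves $\pi_*$-isomorphisms, we may
assume that $X$ and $Y$ are both cofibrant. Fix $Y$. The composite
\[
\qq[T^H]\otimes\Theta(Y)_H\to\Theta(\Sigma^\infty T_+)_H\otimes\Theta(Y)_H
\to\Theta(T_+\wedge Y)_H
\]
is induced by the quasi-isomorphisms
$\bigoplus_{T^H}\widetilde C(Y(V^n)^H)\to\widetilde C(\bigvee_{T^H}Y(V^n)^H)$.
So the claim holds for $X=\Sigma^\infty T_+$. The class of cofibrant $X$ for which
it holds is closed under rational equivalences and wedges, by Proposition
\ref{prop:homology}. It has the two-out-of-three property for cofibre sequences,
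by Lemma \ref{lem:exact}(ii). As the orbits generate $\ho\scal$, it contains
every cofibrant $X$.
\end{proof}

\section{Comparing $\scal$ and $\acal$}\label{sec:comp}

\begin{definition}
An object of $\ccal$ is a triple $(X,A,\alpha)$ with $X\in\scal$, $A\in\acal$ and
$\alpha\colon A\to\Theta X$. A map $(X,A,\alpha)\to(Y,B,\beta)$ is a pair $(f,u)$,
with \textbf{spectrum component} $f\colon X\to Y$ and \textbf{algebraic
component} $u\colon A\to B$, such that $\beta u=\Theta(f)\alpha$. The tensor
product of these two objects is
\[
\big(X\wedge Y,\ A\otimes B,\ A\otimes B\to\Theta X\otimes\Theta Y\to\Theta(X\wedge Y)\big),
\]
and the unit is $(\sph,\qq,\qq\to\Theta\sph)$.
\end{definition}

We omit the third entry when it is clear.

\begin{lemma}\label{lem:category}
The category $\ccal$ is complete, cocomplete and closed symmetric monoidal.
The projections $\ell_\scal(X,A)=X$ and $\ell_\acal(X,A)=A$ are strict symmetric
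monoidal, with right adjoints $r_\scal X=(X,\Theta X,\id)$ and
$r_\acal A=(*,A,0)$. Every object is small relative to the maps whose spectrum
component is an $h$-cofibration.
\end{lemma}
\begin{proof}
The tensor product is symmetric monoidal because $\Theta$ is lax symmetric
monoidal. Colimits are formed componentwise. Limits and internal function objects
are given by
\begin{align*}
\lim\,(X_i,A_i)&=\big(\lim X_i,\ \lim A_i\times_{\lim\Theta X_i}\Theta\lim X_i\big),\\
\hom\big((X,A),(Y,B)\big)&=\big(\hom(X,Y),\
\hom(A,B)\times_{\hom(A,\Theta Y)}\Theta\hom(X,Y)\big),
\end{align*}
where the second pullback uses the adjoint of
$\Theta\hom(X,Y)\otimes A\to\Theta(\hom(X,Y)\wedge X)\to\Theta Y$.
The adjunctions can be read off from the formula
\[
\ccal\big((X,A),(Y,B)\big)=\scal(X,Y)\times_{\acal(A,\Theta Y)}\acal(A,B).
\]
So can smallness, using Lemma \ref{lem:exact}(i), since chain complexes are small
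and spectra are small relative to levelwise closed inclusions.
\end{proof}

Write $\delta(X,A,\alpha)$ for the mapping cone of $\alpha$. We call a map of
$\ccal$ a \textbf{$\delta$-equivalence} if it induces a quasi-isomorphism on
$\delta$.

\begin{definition}\label{def:classes}
A map $(f,u)\colon(X,A)\to(Y,B)$ of $\ccal$ is
\begin{itemize}
\item a \textbf{weak equivalence} if $u$ is a quasi-isomorphism;
\item a \textbf{cofibration} if it is a $\delta$-equivalence, $f$ is a cofibration
and $u$ is injective;
\item a \textbf{fibration} if $f$ is a fibration and
$\hat u\colon A\to B\times_{\Theta Y}\Theta X$ is surjective.
\end{itemize}
\end{definition}

In particular $(X,A,\alpha)$ is cofibrant when $X$ is cofibrant and $\alpha$ is a
quasi-isomorphism. Two observations will be used repeatedly. They follow from the
five lemma, with Proposition \ref{prop:homology} and Lemma \ref{lem:exact}(ii)
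respectively.
\begin{enumerate}
\item[(a)] Any two of these conditions imply the third: $f$ is a rational
equivalence; $u$ is a quasi-isomorphism; $(f,u)$ is a $\delta$-equivalence.
\item[(b)] If $f$ is an $h$-cofibration and $u$ is injective, then $(f,u)$ is a
$\delta$-equivalence if and only if $\delta$ of its cofibre $(Y/X,B/A)$ is acyclic.
\end{enumerate}

\begin{lemma}\label{lem:lifting}
Cofibrations are closed under retracts, pushouts and transfinite composition.
A cofibration $i$ has the left lifting property with respect to a fibration $p$
if both components of $i$, or both components of $p$, are weak equivalences.
\end{lemma}
\begin{proof}
Closure under retracts is clear. A pushout does not change the cofibre, so (b)
deals with pushouts, and Lemma \ref{lem:exact}(i) deals with transfinite
composition.

Write $i=(f',u')$ and $p=(f,u)$. Given a lifting problem, first solve it in
$\scal$, lifting $f'$ against $f$. What remains is a lifting problem in $\acal$ for
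the injection $u'$ against the surjection $\hat u$, so it suffices that one of
these is a quasi-isomorphism. Under the hypothesis on $i$ this holds for $u'$.
Under the hypothesis on $p$, the map $\Theta f$ is a surjective quasi-isomorphism.
Hence so is its pullback $B\times_{\Theta Y}\Theta X\to B$, and $\hat u$ is a
quasi-isomorphism because $u$ is.
\end{proof}

We now choose generating sets. A singular $k$-simplex of $X(V^n)^H$ is the same as
a map to $X$ from the free spectrum on $(G/H\times\Delta^k)_+$ at level $V^n$. Let
$\ucal$ be the set of finite wedges of these free spectra. Then every element of
$\Theta(X)_H$ is of the form $\Theta(t)\xi$ for some $t\colon U\to X$ with
$U\in\ucal$ and some $\xi\in\Theta(U)_H$. Let $J$ consist of the maps
\begin{enumerate}
\item[(1)] $(X,0)\to(Y,0)$, for $X\to Y$ a generating acyclic cofibration of $\scal$;
\item[(2)] $(U,0)\to(U,D^n_H,\xi)$, for $U\in\ucal$, any $H$ and $n$, and
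$\xi\in\Theta(U)_H$ of degree $n$.
\end{enumerate}
For each $H$ and $n$, take $P$ and $\gamma$ from Proposition \ref{prop:cells} and
a cycle $\zeta\in\Theta(P)_H$ representing $\gamma$. By part (i) of that
proposition, $\zeta\colon S^n_H\to\Theta P$ is a quasi-isomorphism. Let $CP$ be
the cone on $P$. Since $\Theta(CP)$ is acyclic, the image of $\zeta$ there is the
boundary of some $\eta$. Let $I$ consist of $J$ together with the maps
\begin{enumerate}
\item[(3)] $(P,S^n_H,\zeta)\to(CP,D^{n+1}_H,\eta)$.
\end{enumerate}
All maps in $I$ are cofibrations: for (1) and (2) use (a), and in (3) both ends
have acyclic $\delta$.

\begin{lemma}\label{lem:key}
A map is $J$-injective if and only if it is a fibration. Every $I$-injective map
is a weak equivalence.
\end{lemma}
\begin{proof}
Consider $(f,u)\colon(X,A,\alpha)\to(Y,B,\beta)$. Lifting against the maps (1)
says that $f$ is a fibration. Lifting against the maps (2) says that $\hat u$ hits
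every element of the form $(b,\Theta(t)\xi)$. By the choice of $\ucal$, this says
that $\hat u$ is surjective.

Now let $(f,u)$ be $I$-injective, and so a fibration. Since $\Theta f$ and $\hat u$
are surjective, so is $u$. We must therefore show that $\ker u$ is acyclic. Let
$a$ be an $n$-cycle of $(\ker u)_H$, so that $\alpha(a)$ is a cycle of
$\ker\Theta f$. The fibre $F$ of $f$ is fibrant, and $\Theta F\to\ker\Theta f$ is
a quasi-isomorphism by Lemma \ref{lem:exact}(iii). Proposition
\ref{prop:cells}(ii) therefore gives a map $t\colon P\to F\subset X$ with
\[
\Theta(t)\zeta=\alpha(a)+\partial w\qquad\text{for some }w\in(\ker\Theta f)_H .
\]
As $\hat u$ is surjective, $w=\alpha(w')$ for some $w'\in(\ker u)_H$. Replacing
$a$ by the homologous cycle $a+\partial w'$, we may assume that
$\Theta(t)\zeta=\alpha(a)$.

Then $(t,a)$ is a map $(P,S^n_H,\zeta)\to(X,A,\alpha)$ whose composite with
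$(f,u)$ is zero. Together with the zero map from $(CP,D^{n+1}_H,\eta)$ to
$(Y,B,\beta)$, it forms a lifting problem for the map (3). A solution sends the
generator of $D^{n+1}_H$ to an element of $\ker u$ with boundary $a$.
\end{proof}

\begin{theorem}\label{thm:model}
With the classes of Definition \ref{def:classes}, $\ccal$ is a cofibrantly
generated symmetric monoidal model category satisfying the monoid axiom.
\end{theorem}
\begin{proof}
Let $\wcal$ be the class of weak equivalences. It is closed under retracts and has
the two-out-of-three property, and the domains of $I$ and $J$ are small relative
to $I$-cell by Lemma \ref{lem:category}. By the recognition theorem
\cite[Theorem 2.1.19]{hov}, $I$ and $J$ generate a model structure with weak
equivalences $\wcal$ provided that
\[
J\text{-cell}\subset\wcal\cap I\text{-cof},\qquad
I\text{-inj}\subset\wcal\cap J\text{-inj},\qquad
\wcal\cap I\text{-cof}\subset J\text{-cof}.
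\]
The first inclusion holds because $J\subset I$ and the algebraic components of the
maps in $J$ are acyclic cofibrations. The second is Lemma \ref{lem:key}. For the
third, a map in $I$-cof is a retract of a map in $I$-cell, so it is a cofibration
by Lemma \ref{lem:lifting}. If it also lies in $\wcal$, then both its components
are weak equivalences by (a), so it lifts against all fibrations.

The fibrations of this model structure are those of Definition \ref{def:classes},
by Lemma \ref{lem:key}. It remains to see that every cofibration $i$ in the sense
of that definition lies in $I$-cof. Factor $i=pj$ with $j$ in $I$-cell and $p$
in $I$-inj. Then $p$ is a fibration and a weak equivalence. It is also a
$\delta$-equivalence, because $i$ and $j$ are. By (a) and Lemma
\ref{lem:lifting}, $i$ lifts against $p$, so $i$ is a retract of $j$.

Cofibrant objects are closed under the tensor product, by Proposition
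\ref{prop:kunneth}. The pushout product of two cofibrations is a cofibration in
each component, and its cofibre is the tensor product of their cofibres. So it is
a cofibration by (b). The rest of the pushout product axiom, the unit axiom and
the monoid axiom assert that certain maps are weak equivalences. They concern
only the algebraic components, so they follow from the same axioms in $\acal$.
\end{proof}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be a finite group. The two projections
\[
\scal\ \xleftarrow{\ \ell_\scal\ }\ \ccal\ \xrightarrow{\ \ell_\acal\ }\
\prod_{(H)\leqslant G}\ch(\qq W_GH\leftmod)
\]
are the left adjoints of strong symmetric monoidal Quillen equivalences. When
$\scal=\scal_+$, so is $\nn\ell_\scal\colon\ccal\to G\mcal_\qq$. The resulting
equivalence $\ho\scal\to\ho\acal$ is induced by $\Theta$.
\end{theorem}
\begin{proof}
Both projections are strict symmetric monoidal and preserve cofibrations. The
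functor $\ell_\acal$ preserves all weak equivalences. By (a), $\ell_\scal$
preserves those which are $\delta$-equivalences. These include the acyclic
cofibrations and, as $\qq\to\Theta\sph$ is a quasi-isomorphism, any cofibrant
replacement of the unit. So we have two strong symmetric monoidal Quillen pairs.

Let $(X,A,\alpha)$ be cofibrant, so that $\alpha$ is a quasi-isomorphism. The
adjoint of a map $u\colon A\to B$ is $(0,u)\colon(X,A)\to(*,B)$, which by
definition is a weak equivalence exactly when $u$ is. The adjoint of a map
$f\colon X\to Y$ is $(f,\Theta(f)\alpha)\colon(X,A)\to(Y,\Theta Y)$. This is a
weak equivalence exactly when $\Theta f$ is a quasi-isomorphism, that is, when $f$
is a rational equivalence. So both pairs are Quillen equivalences. The statement
about $G\mcal_\qq$ follows from Lemma \ref{lem:ekmm}. Finally, $\alpha$ is a
natural weak equivalence $\ell_\acal\to\Theta\ell_\scal$ on cofibrant objects.
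\end{proof}

We turn to algebras and modules, and now give $\scal$ the stable cofibrations, so
that all three units are cofibrant. The monoid axiom holds in $\acal$ and
$\ccal$, and also in $\scal$ by \cite[Section III.7]{mm} and
\cite[Section 3]{split}. Smashing with any spectrum preserves $h$-cofibrations, so
Lemma \ref{lem:category} supplies the smallness needed in \cite{hovmon}. Hence in
each of the three categories the monoids, and the modules over any monoid, form
model categories with the underlying weak equivalences and fibrations, and
cofibrant monoids have cofibrant underlying objects \cite{ss00,hovmon}.

\begin{corollary}
The projections induce Quillen equivalences from the category of monoids in
$\ccal$ to the categories of rational ring $G$-spectra and of monoids in $\acal$.
\end{corollary}
\begin{proof}
Both adjunctions lift to monoids. A cofibrant monoid is cofibrant in $\ccal$, so
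the second paragraph of the proof of Theorem \ref{thm:main} applies unchanged.
\end{proof}

\begin{corollary}
For every ring $G$-spectrum $R$, there is a zig-zag of two Quillen equivalences
between rational $R$-modules and $\Theta R$-modules. For every monoid $B$ in
$\acal$, there is a ring $G$-spectrum $R$ and a zig-zag of Quillen equivalences
between $B$-modules and rational $R$-modules.
\end{corollary}
\begin{proof}
Both adjunctions lift to Quillen pairs from modules over the monoid
$r=(R,\Theta R,\id)$. For cofibrant $x\in\ccal$, the complex $\delta(r\otimes x)$
is acyclic by Proposition \ref{prop:kunneth}. By (b) and Lemma
\ref{lem:exact}(i), $\delta$ is then acyclic on every cofibrant $r$-module. So the
proof of Theorem \ref{thm:main} applies once more.

Given $B$, take a cofibrant replacement $(R,B')$ of the monoid $(*,B)$. Then
$B\leftarrow B'\to\Theta R$ are quasi-isomorphisms of monoids, and these induce
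Quillen equivalences of module categories \cite[Theorem 4.3]{ss00}.
\end{proof}

\begin{remark}
The functor $\Theta$ sends commutative ring $G$-spectra to commutative monoids in
$\acal$, but we do not claim a Quillen equivalence between the commutative
objects. Strictly commutative ring $G$-spectra carry norm maps between their
geometric fixed points. Their rational model is the category of diagrams of
commutative differential graded algebras on the whole orbit category \cite{wim19}.
\end{remark}

\end{document}
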